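\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Orb}{\mathrm{Orb}}

\theoremstyle{definition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\title[Principal Groupoid Models from the Unit Interval]{Principal Groupoid Models for Stable UCT Kirchberg Algebras from the Unit Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Evington and Sibbel that each stable UCT Kirchberg algebra is the C$^*$-algebra of a principal \'etale groupoid with finite-dimensional unit space. Partially defined translations of $[0,1]$ take the place of the Deeley--Putnam--Strung minimal dynamical system. The unit spaces have dimension at most four, and the same construction gives a principal model for $\O_\infty$ with one-dimensional unit space.
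\end{abstract}

\maketitle

\section*{Introduction}

Kirchberg algebras that satisfy the universal coefficient theorem (UCT) have long been known to arise from \'etale groupoids built out of paths in graphs and their generalisations (\cite{Sp07,Ka4,Ye06}). A loop in the graph creates isotropy in the groupoid. These models therefore tend not to be principal, in which case the associated Cartan subalgebras are not C$^*$-diagonals (\cite{Ku86,Re08}).

Principal models were first found for special classes of Kirchberg algebras; see for example \cite{BCSS,SW,ES-Cuntz}. Evington and Sibbel then settled the stable case (\cite[Theorem~A]{ES-stable}). Two later proofs also cover all unital UCT Kirchberg algebras. One is again due to Evington and Sibbel (\cite{ES-all}). The other, due to Oyetunbi and Yang (\cite{OY}), uses a model for $\O_\infty$ that builds on \cite{ES-stable}. This line of work rests on a substantial result in topological dynamics: Deeley, Putnam and Strung (\cite{DPS}) modified minimal diffeomorphisms of odd spheres (\cite{FH}) to obtain a minimal homeomorphism of an infinite compact metric space $Z$ with the $K$-theory of a point.

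The purpose of this paper is to prove the stable case without any such system. We obtain it with an explicit bound on the dimension.

\begin{introthm}\label{thm:stable}
Every stable UCT Kirchberg algebra is isomorphic to $C_r^*(\G)$ for some principal, second-countable, locally compact, Hausdorff, \'etale groupoid $\G$ with $\dim\G^{(0)}\le 4$.
\end{introthm}

In particular, these algebras have C$^*$-diagonals whose spectrum has dimension at most four.

As in \cite{ES-stable}, the starting point is a topological graph of Katsura whose C$^*$-algebra is a Kirchberg algebra with the $K$-theory of a given space $X$ (\cite[Proposition~3.9]{Ka4}, a special case of a construction of Kumjian \cite{Ku04}). Evington and Sibbel remove its loops by passing to the vertex space $Z\times X$ and letting each edge move the $Z$-coordinate by the minimal homeomorphism. The auxiliary space must then have the $K$-theory of a point and carry a map without periodic points. The Lefschetz fixed point theorem rules out finite complexes, which is why a space like $Z$ is needed.

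Our observation is that the maps on the auxiliary space need not be defined everywhere. If a topological graph has no regular vertices, then its C$^*$-algebra has the $K$-theory of the vertex space, whatever the edges are. We can therefore use $[0,1]$ together with the translations
\[
t\longmapsto t+a,\qquad a\in\sqrt2+\Q,
\]
each restricted to the open set of points that it sends into $(0,1)$. A non-empty sum of such numbers $a$ is never zero, so there are no loops. These numbers are also dense in $\R$, so a single edge leads from any vertex into any non-empty open set. This makes Katsura's conditions for simplicity and pure infiniteness immediate. Homotopy invariance takes the place of the K\"unneth formula in the computation of $K$-theory.

The use of rationally independent translations to avoid loops is not new. Katsura (\cite[Example~3.2]{Ka4}) describes a graph over $\R$ without loops, given by the translations by $\sqrt2$ and $-1$. Its C$^*$-algebra is one of the quasi-free crossed products $\O_2\rtimes\R$ of Kishimoto and Kumjian (\cite{KK}); see also \cite{Ka-qf} for $\O_\infty$. What we add is to cut such translations down to a contractible compact space and to combine them with the graph of \cite[Proposition~3.9]{Ka4}. The result is the following version of \cite[Theorem~B]{ES-stable}.

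\begin{introthm}\label{thm:general}
For each non-empty, second-countable, locally compact, Hausdorff space $X$, there is a principal, second-countable, locally compact, Hausdorff, \'etale groupoid $\G$ with the following properties.
\begin{enumerate}[(i)]
\item $C_r^*(\G)$ is a UCT Kirchberg algebra.
\item Some $^*$-homomorphism $\varphi:C_0(X)\to C_r^*(\G)$ induces isomorphisms on $K_0$ and $K_1$.
\item $C_r^*(\G)$ is unital if and only if $X$ is compact. In that case $\G^{(0)}$ is compact and $\varphi$ is unital.
\item $\dim\G^{(0)}\le\dim X+1$.
\end{enumerate}
\end{introthm}

Theorem~\ref{thm:stable} is then a consequence of the Kirchberg--Phillips theorem, as in \cite{Ka4,ES-stable}. Taking $X$ compact recovers \cite[Theorem~C]{ES-stable} in the same way.

\begin{introthm}\label{thm:unital}
The conclusion of Theorem~\ref{thm:stable} also holds for each unital UCT Kirchberg algebra $A$ such that $\Z[1_A]_0$ is an infinite cyclic direct summand of $K_0(A)$.
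\end{introthm}

The model for $\O_\infty$ in \cite[Theorem~D]{ES-stable} has a unit space of dimension two or three. Taking $X$ to be a point lowers this.

\begin{introthm}\label{thm:Oinfty}
The Cuntz algebra $\O_\infty$ is isomorphic to $C_r^*(\G)$ for some principal, second-countable, locally compact, Hausdorff, \'etale groupoid $\G$ with compact, one-dimensional unit space. Hence $\O_\infty$ has a C$^*$-diagonal with one-dimensional spectrum.
\end{introthm}

The results that we quote are collected in Section~\ref{sec:prelim}. Each of them is also an ingredient of \cite{ES-stable} or is a textbook fact, and no result of \cite{ES-stable,ES-all,OY,DPS} is used in our proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Kirchberg algebras}

A \emph{Kirchberg algebra} is a C$^*$-algebra that is separable, nuclear, simple and purely infinite. A non-unital Kirchberg algebra is stable (\cite{Zh}). By the Kirchberg--Phillips theorem (\cite{Ki,Ph}; see \cite[Theorem~8.4.1]{Ro}), the pair $(K_0,K_1)$ is a complete isomorphism invariant for stable UCT Kirchberg algebras, and the triple $(K_0,[1]_0,K_1)$ is one for unital UCT Kirchberg algebras.

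All possible $K$-groups already occur for commutative C$^*$-algebras. Throughout, $\dim$ denotes covering dimension.

\begin{prop}[{\cite[Corollary~23.10.3]{Bl}}]\label{prop:space}
Given countable abelian groups $G_0$ and $G_1$, there is a second-countable, locally compact, Hausdorff space $Y$ with $\dim Y\le3$ and $K_i(C_0(Y))\cong G_i$ for $i=0,1$.
\end{prop}

\subsection{Topological graphs}

A \emph{topological graph} $E=(E^0,E^1,d,r)$ is given by locally compact Hausdorff spaces $E^0$ of vertices and $E^1$ of edges, a local homeomorphism $d:E^1\to E^0$, and a continuous map $r:E^1\to E^0$ (\cite{Ka1}). Neither map has to be surjective. We always assume that $E^0$ and $E^1$ are second-countable. A vertex is \emph{regular} if it has a neighbourhood $V$ with $r^{-1}(V)$ compact and $r(r^{-1}(V))=V$, and it is \emph{singular} otherwise.

A \emph{path} is a finite or infinite sequence of edges $\mu=(\mu_1,\mu_2,\dots)$ with $d(\mu_i)=r(\mu_{i+1})$. Its length is $|\mu|$ and its range is $r(\mu)=r(\mu_1)$. If $|\mu|=k<\infty$, we put $d(\mu)=d(\mu_k)$. A vertex $v$ counts as a path of length zero with $d(v)=r(v)=v$. For $1\le k<\infty$, the paths of length $k$ form a closed subspace $E^k\subseteq(E^1)^k$, and $d:E^k\to E^0$ is a local homeomorphism. We write $E^*=\bigsqcup_{k\ge0}E^k$, and $E^\infty$ for the set of infinite paths. A \emph{loop} is a finite path $\mu$ of positive length with $d(\mu)=r(\mu)$. The \emph{positive orbit} of a vertex $v$ is $\Orb^+(v)=\{r(\mu):\mu\in E^*,\ d(\mu)=v\}$.

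Katsura associates to $E$ a C$^*$-algebra $\O(E)$ with a canonical $^*$-homomorphism $t^0:C_0(E^0)\to\O(E)$. We need the following properties.

\begin{thm}[Katsura]\label{thm:Katsura}
Let $E$ be a second-countable topological graph.
\begin{enumerate}[(i)]
\item Suppose that $\Orb^+(v)$ is dense for every $v\in E^0$. Suppose also that every neighbourhood of some fixed vertex contains a non-empty open set $V$ with $\overline V$ compact and $\overline V\subsetneq d(r^{-1}(V))$. Then $\O(E)$ is a UCT Kirchberg algebra.
\item If all vertices are singular, then $t^0$ induces isomorphisms on $K_0$ and $K_1$.
\item $\O(E)$ is unital if and only if $E^0$ is compact, and then $t^0$ is unital.
\end{enumerate}
\end{thm}

Part (i) is a special case of \cite[Corollary~B]{Ka4}, which applies to minimal contracting graphs. Minimality (\cite[Definition~1.8]{Ka4}) asks for the density of certain sets, each of which contains a positive orbit. A graph is contracting (\cite[Definition~2.7]{Ka4}) if some vertex with dense positive orbit has a contracting open set inside each of its neighbourhoods. A set $V$ as in (i) is contracting, as is noted directly after \cite[Definition~2.3]{Ka4}: use the single set of paths $U_1=r^{-1}(V)$ in that definition. Part (ii) is the six-term sequence of \cite[Corollary~6.10]{Ka1} when there are no regular vertices. Part (iii) is \cite[Proposition~7.1]{Ka2}.

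\subsection{Groupoids associated to topological graphs}

A groupoid is \emph{principal} if its only elements with equal range and source are the units. If $\G$ is a principal, second-countable, locally compact, Hausdorff, \'etale groupoid, then $C_0(\G^{(0)})$ is a C$^*$-diagonal in $C_r^*(\G)$ (\cite{Ku86,Re08}). Recall also that $C_r^*(\G)$ is unital exactly when $\G^{(0)}$ is compact.

The \emph{boundary path space} $\partial E$ of a topological graph $E$ consists of the infinite paths and the finite paths $\mu$ with $d(\mu)$ singular. The \emph{initial segments} of a path $\mu$ are $\mu|_0=r(\mu)$ and $\mu|_k=(\mu_1,\dots,\mu_k)$ for integers $1\le k\le|\mu|$. For $S\subseteq E^*$, let $Z(S)$ be the set of boundary paths that have an initial segment in $S$. The sets $Z(U)\setminus Z(K)$, with $U\subseteq E^*$ open and $K\subseteq E^*$ compact, are a basis for the topology of $\partial E$ (\cite{KL}).

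The shift $\sigma$ deletes the first edge of a boundary path of positive length, a single edge $e$ being sent to $d(e)$. Its Deaconu--Renault groupoid is
\[
\G_E=\{(\mu,k-l,\nu):\mu,\nu\in\partial E,\ k,l\in\N_0,\ k\le|\mu|,\ l\le|\nu|,\ \sigma^k(\mu)=\sigma^l(\nu)\},
\]
where $(\mu,m,\nu)$ has range $\mu$ and source $\nu$, and $(\mu,m,\nu)(\nu,n,\lambda)=(\mu,m+n,\lambda)$. It is amenable (\cite{Re00}), so its full and reduced C$^*$-algebras agree.

\begin{prop}[{\cite[Theorem~5.2]{Ye06}, \cite[Theorem~7.7]{KL}}]\label{prop:model}
For a second-countable topological graph $E$, the groupoid $\G_E$ is second-countable, locally compact, Hausdorff and \'etale, its unit space is $\partial E$, and $C_r^*(\G_E)\cong\O(E)$.
\end{prop}

\begin{lem}\label{lem:principal}
If $E$ has no loops, then $\G_E$ is principal.
\end{lem}

\begin{proof}
A non-trivial isotropy element at $\mu$ gives $k>l$ with $\sigma^k(\mu)=\sigma^l(\mu)$. The path $(\mu_{l+1},\dots,\mu_k)$ has range $r(\sigma^l(\mu))$ and domain $r(\sigma^k(\mu))$, so it is a loop.
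\end{proof}

\subsection{Covering dimension}

We use four standard facts about separable metrisable spaces (\cite[Theorems~1.1.2, 1.5.3, 1.5.16, 1.7.7 and~1.13.4]{En}). Dimension does not increase on passing to a subspace. It is subadditive on products of non-empty spaces. A countable union of closed subsets of dimension at most $m$ has dimension at most $m$. Finally, so does the limit of an inverse sequence of spaces of dimension at most $m$.

The next lemma uses the inverse limit description of $\partial E$ from \cite[Proposition~3.3]{Sch}. The same argument is applied to a particular class of graphs in \cite[Lemma~2.8]{OY}. We include the details.

\begin{lem}\label{lem:dim}
Every second-countable topological graph $E$ satisfies $\dim\partial E\le\dim E^0$.
\end{lem}

\begin{proof}
For $k\ge0$, let $T_k=E^k\cup\{\infty\}$ be the one-point compactification, with $\infty$ isolated if $E^k$ is compact. Define $p_k:\partial E\to T_k$ by $p_k(\mu)=\mu|_k$ if $|\mu|\ge k$, and $p_k(\mu)=\infty$ otherwise. Then $p_k^{-1}(S)=Z(S)$ for $S\subseteq E^k$. As a compact subset of $E^*$ meets only finitely many $E^k$, the topology of $\partial E$ is the weakest one making all $p_k$ continuous. These maps separate points. Hence $\partial E$ embeds into the inverse limit, along the coordinate projections, of the spaces
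\[
Y_n=(p_0,\dots,p_n)(\partial E)\subseteq T_0\times\dots\times T_n.
\]
It remains to show that $\dim Y_n\le\dim E^0$.

The space $Y_n$ is covered by the images of the continuous injections
\[
j_k:E^k\to T_0\times\dots\times T_n,\qquad j_k(\nu)=(\nu|_0,\dots,\nu|_k,\infty,\dots,\infty),
\]
for $0\le k\le n$. Each $E^k$ is a countable union of compact sets $K$ on which $d$ is injective, and for these $j_k(K)\cong K\cong d(K)\subseteq E^0$. Thus $Y_n$ lies in a countable union of compact sets of dimension at most $\dim E^0$.
\end{proof}

\section{Main results}

We prove Theorem~\ref{thm:general} first, and then deduce the other three theorems from it.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix a countable dense set $D\subseteq X$, and let $(x_n,a_n)_{n\in\N}$ be an enumeration of $D\times(\sqrt2+\Q)$. Put
\begin{equation}\label{eqn:graph}
\begin{aligned}
E^0&=X\times[0,1], & E^1&=\{(x,t,n)\in E^0\times\N: 0<t+a_n<1\},\\
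d(x,t,n)&=(x,t), & r(x,t,n)&=(x_n,t+a_n).
\end{aligned}
\end{equation}
Since $E^1$ is open in $E^0\times\N$, it is second-countable, locally compact and Hausdorff, and $d$ is a local homeomorphism. The map $r$ is continuous. So $E$ is a second-countable topological graph. We take $\G=\G_E$ and identify $C_r^*(\G)$ with $\O(E)$ by Proposition~\ref{prop:model}.

Consider a path of length $k\ge1$ whose edges have third coordinates $n_1,\dots,n_k$. The $[0,1]$-coordinates of its range and its domain differ by
\[
a_{n_1}+\dots+a_{n_k}\in k\sqrt2+\Q,
\]
which is not zero. So $E$ has no loops, and $\G$ is principal by Lemma~\ref{lem:principal}.

Properties (i) and (ii) both come from the following statement.
\begin{enumerate}
\item[($*$)] For every $v\in E^0$ and every non-empty open $V\subseteq E^0$, there are infinitely many $n\in\N$ such that $(v,n)\in E^1$ and $r(v,n)\in V$.
\end{enumerate}
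To see this, write $v=(x,t)$, and choose $y\in D$ and a non-empty open interval $J\subseteq(0,1)$ with $\{y\}\times J\subseteq V$. Infinitely many $a\in\sqrt2+\Q$ satisfy $t+a\in J$, and for each of them the index $n$ with $(x_n,a_n)=(y,a)$ is as required.

By ($*$), every positive orbit is dense, and $d(r^{-1}(V))=E^0$ for every non-empty open set $V$. As $E^0$ is locally compact, Hausdorff and has more than one point, each neighbourhood of a vertex contains a non-empty open set $V$ with $\overline V$ compact and $\overline V\ne E^0$. Theorem~\ref{thm:Katsura}(i) now gives (i).

By ($*$) again, if $V\subseteq E^0$ has non-empty interior, then $r^{-1}(V)$ has infinite image in $\N$, so it is not compact. Thus all vertices are singular, and $t^0$ is an isomorphism on $K$-theory by Theorem~\ref{thm:Katsura}(ii). The map $\iota:C_0(X)\to C_0(E^0)$ given by $\iota(f)(x,t)=f(x)$ is a homotopy equivalence. Hence (ii) holds for $\varphi=t^0\circ\iota$.

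The space $E^0$ is compact if and only if $X$ is, and then $\iota$ is unital. So (iii) follows from Theorem~\ref{thm:Katsura}(iii). Lastly, Lemma~\ref{lem:dim} gives $\dim\G^{(0)}\le\dim(X\times[0,1])\le\dim X+1$, which is (iv).
\end{proof}

The stable case only requires a non-compact space with the right $K$-theory.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $A$ be a stable UCT Kirchberg algebra. Take $Y$ as in Proposition~\ref{prop:space} for the countable groups $G_i=K_i(A)$, and put $X=Y\sqcup(0,1]$. Then $X$ is non-empty and non-compact, and $\dim X\le3$. Since $C_0((0,1])$ is contractible, $K_i(C_0(X))\cong K_i(A)$ for $i=0,1$.

Theorem~\ref{thm:general} provides a groupoid $\G$ of the required kind, with $\dim\G^{(0)}\le4$, such that $C_r^*(\G)$ is a non-unital UCT Kirchberg algebra with the $K$-groups of $A$. Being non-unital, it is stable. The Kirchberg--Phillips theorem gives $C_r^*(\G)\cong A$.
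\end{proof}

For the unital statements we use compact spaces.

\begin{proof}[Proof of Theorem~\ref{thm:unital}]
Write $K_0(A)=\Z[1_A]_0\oplus G_0$ and $G_1=K_1(A)$. Take $Y$ as in Proposition~\ref{prop:space}, and let $X$ be the spectrum of the unitisation of $C_0(Y)$, with a unit adjoined even if $Y$ is compact. Then
\[
(K_0(C(X)),[1]_0,K_1(C(X)))\cong(\Z\oplus G_0,(1,0),G_1)\cong(K_0(A),[1_A]_0,K_1(A)).
\]
Moreover $\dim X\le3$, because $X$ is the union of a point and countably many compact subsets of $Y$. The groupoid $\G$ of Theorem~\ref{thm:general} has $\dim\G^{(0)}\le4$, and $C_r^*(\G)$ is a unital UCT Kirchberg algebra with the same invariant as $A$. The two algebras are isomorphic by the Kirchberg--Phillips theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Oinfty}]
Apply Theorem~\ref{thm:general} to a one-point space $X$. Then $C_r^*(\G)$ is a unital UCT Kirchberg algebra with invariant $(\Z,1,0)$, so it is isomorphic to $\O_\infty$. The unit space $\partial E$ is compact and has dimension at most one. All vertices of the graph \eqref{eqn:graph} are singular, so $E^0=[0,1]$ is a subset of $\partial E$. It carries its usual topology there, since $Z(S)\cap E^0=S\cap E^0$ for all $S\subseteq E^*$. Hence $\dim\partial E=1$.
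\end{proof}

We close with two remarks on the scope of the construction.

\begin{rmk}
For Theorem~\ref{thm:stable} alone, one can replace $[0,1]$ by $\R$ in \eqref{eqn:graph} and take $E^1=E^0\times\N$. The same proof gives a principal model for the stable UCT Kirchberg algebra with $K$-groups $K_i(C_0(X\times\R))\cong K_{1-i}(C_0(X))$. The interval avoids this shift in degree and also handles compact $X$.
\end{rmk}

\begin{rmk}
In \cite[Theorem~E]{ES-stable}, twisted principal models for unital UCT Kirchberg algebras with $[1_A]_0$ of infinite order are obtained by taking the product of a stably finite model with a principal model for $\O_\infty$. The groupoid of Theorem~\ref{thm:Oinfty} can serve as the second factor. On the other hand, Theorem~\ref{thm:general} itself reaches no unital algebras beyond those of Theorem~\ref{thm:unital}, because evaluation at a point splits $\Z[1]_0$ off $K_0(C(X))$. We do not reprove the general unital case, for which we refer to \cite{ES-all,OY}.
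\end{rmk}

\end{document}
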